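\documentclass[12pt,leqno,a4paper]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\ty}[1]{\mathsf{#1}}

\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\dz}{\operatorname{dz}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\mrO}{\operatorname{O}}
\newcommand{\mrF}{\operatorname{F}}
\newcommand{\Z}{\operatorname{Z}}
\newcommand{\N}{\operatorname{N}}
\newcommand{\C}{\operatorname{C}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\SU}{\operatorname{SU}}
\newcommand{\PSL}{\operatorname{PSL}}
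\newcommand{\PSU}{\operatorname{PSU}}
\newcommand{\Sz}{\operatorname{Sz}}

\newcommand{\tA}{\widetilde{A}}
\newcommand{\tD}{\widetilde{D}}
\newcommand{\tY}{\widetilde{Y}}

\let\al=\alpha
\let\eps=\epsilon
\let\la=\lambda
\let\vhi=\varphi
\let\ti=\times

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title[Weights and control of fusion]{Weights and control of fusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the blocks that have as many irreducible Brauer characters as their
Brauer correspondents. Using the recently announced proof of the blockwise
Alperin weight conjecture, we show that a principal block has this property
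exactly when the Sylow normaliser controls fusion, and that for $p\ge5$ every
$p$-block with this property has a constrained fusion system.
\end{abstract}

\maketitle

\pagestyle{myheadings}

\section{Introduction}

Local-global conjectures compute invariants of a $p$-block from its local
subgroups, and one then hopes to read the local structure back from these
invariants. The Alperin weight conjecture \cite{Al87} computes the number $l(B)$
of irreducible Brauer characters of a block $B$. It was reduced to simple groups
by Navarro--Tiep \cite{NT11} and Sp\"ath \cite{Sp13}, and the Clifford theory of
weights needed in that approach has been developed in terms of character
triples; see \cite{BS22,Fe25}. In September 2026 a proof of the blockwise
conjecture for all finite groups was announced by OpenAI \cite{Op26}.

One of the first consequences that Alperin drew from his conjecture is the bound
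\[l(B)\ge l(b),\]
where $b$ is the Brauer correspondent of $B$. Its block-free form compares a
group with the normaliser of a Sylow $p$-subgroup $P$. That form was proved for
$p=2$ by Malle, Navarro and Tiep \cite{MNT23}, who also conjectured that equality
holds only when $P$ is normal. Feng, Mart\'inez and Rossi \cite{FMR25} reduced
this to simple groups and proved it for $p=2$, and Feng \cite{Fe26} proved the
block-free bound for $p>5$.

For a single block, equality does not force the defect group $D$ to be normal.
It holds whenever $\N_G(D)$ controls the fusion in $B$, in particular whenever
$D$ is abelian. It also holds whenever $B$ is derived equivalent or perfectly
isometric to $b$. So the equality case of Alperin's bound limits the range in
which a statement like Brou\'e's conjecture can be true.

In this paper we prove converses. For a principal block and any prime, the
difference $l(B)-l(b)$ is at least the number of classes of essential subgroups,
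and $l(B)=l(b)$ holds if and only if the Sylow normaliser controls fusion. The
same is true for all blocks whose defect groups have class two, if $p\ge5$
(Corollary~\ref{cor:control}). It is false for blocks in general, because of
Clifford obstructions. Our main result, Theorem~\ref{thm:main}, shows what
survives: \emph{if $p\ge5$ and $l(B)=l(b)$, then the fusion system of $B$ is
constrained}, that is, it has a normal subgroup containing its own centraliser
in $D$. We also prove versions for weakly closed subgroups. For instance, the
Thompson subgroup $J(P)$ is normal in $G$ if and only if $G$ and $\N_G(J(P))$
have equally many $p$-regular classes (Theorem~\ref{thm:block-free}).

The proofs produce weights at essential subgroups. For a non-principal block
this means finding a character of defect zero in a character triple whose
cohomology class is unknown. We show that an element acting quadratically makes
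this class irrelevant. The theory of quadratic action that we use is due to
Thompson and Ho \cite{Th70,Ho76}. The use of abelian normal subgroups on which no
outside element acts quadratically goes back to Cabanes \cite{Ca94}.

We should state the limits of these results. We do not determine the equality
case for arbitrary non-principal blocks when $p=2$ or $3$, and for $p\ge5$ the
condition in Theorem~\ref{thm:main} is necessary but not sufficient. We use the
classification of finite simple groups throughout. The statements in
Section~\ref{sec:control} that count Brauer characters rely on the preprint
\cite{Op26}, which enters only through Theorem~\ref{thm:AWC}. The results of
Sections~\ref{sec:embedded} and~\ref{sec:quasi-simple} do not depend on it.

The paper is organised as follows. Section~\ref{sec:weights} collects what we
need about weights, fusion systems and normal subgroups.
Section~\ref{sec:embedded} constructs characters of defect zero over quotients
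with a strongly $p$-embedded subgroup. In Section~\ref{sec:quasi-simple} we treat
blocks of quasi-simple groups. Section~\ref{sec:control} contains the main
theorems and two examples.

\section{Weights of blocks}\label{sec:weights}

We begin by fixing notation.

\subsection{Notation}

All groups are finite, $p$ is a prime, and $k$ is an algebraically closed field
of characteristic $p$. Blocks are $p$-blocks. We write $l(G)$ for the number of
$p$-regular classes of $G$ and $\dz(G)$ for the set of irreducible characters of
defect zero. If $N\unlhd G$ and $\theta\in\Irr(N)$, then $\dz(G\mid\theta)$
consists of the members of $\dz(G)$ that lie over $\theta$. We often use that
every irreducible character of $G$ over a member of $\dz(N)$ has defect zero if
$p\nmid|G:N|$. For general block theory we refer to \cite{Na98}.

A \emph{weight} of $G$ is a pair $(Q,\vhi)$, where $Q$ is a $p$-subgroup and
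$\vhi\in\dz(\N_G(Q)/Q)$. It is a \emph{$B$-weight} if the block of $\N_G(Q)$
containing $\vhi$ induces to $B$.

A subgroup $M<X$ is \emph{strongly $p$-embedded} if it contains a Sylow
$p$-subgroup $P\ne1$ of $X$ and $\N_X(U)\le M$ for all $1\ne U\le P$. In this case
$\mrO_p(X)=1$. An element $g$ acts \emph{quadratically} on a group $V$ if
$[V,g,g]=1$.

\subsection{Weights and fusion systems}

Let $B$ be a block of $G$ with maximal Brauer pair $(D,e_D)$, and let $b$ be its
Brauer correspondent in $\N_G(D)$. For $Q\le D$ let $e_Q$ be the block of
$\C_G(Q)$ with $(Q,e_Q)\le(D,e_D)$. Let $\cF$ be the fusion system of $B$ on $D$.
Our terminology for fusion systems is that of \cite{AKO11}. A subgroup $Q<D$ is
\emph{essential} if it is centric and fully normalised and $\Out_\cF(Q)$ has a
strongly $p$-embedded subgroup. The system $\cF$ is \emph{constrained} if
$\C_D(\mrO_p(\cF))\le\mrO_p(\cF)$. We say that $B$ is \emph{controlled} if
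$D\unlhd\cF$. This is equivalent to the absence of essential subgroups.

The following facts are \cite[Props.~I.4.5 and~I.4.6]{AKO11}.

\begin{lem}\label{lem:normal}
Let $\cF$ be a saturated fusion system on $D$ and let $W\le D$. The following are
equivalent.
\begin{enumerate}[\rm(a)]
\item $W\unlhd\cF$.
\item If $Q=D$ or $Q$ is essential, then $W\le Q$ and $W$ is
$\Aut_\cF(Q)$-invariant.
\item $W$ has a central series whose terms are strongly closed in $\cF$.
\end{enumerate}
If they hold, then $W$ lies in every centric radical subgroup.
\end{lem}

Let $Q\le D$ be centric. Then $e_Q$ has a canonical character
$\theta_Q\in\dz(Q\C_G(Q)/Q)$, and
\[(\N_G(Q,e_Q)/Q,\ Q\C_G(Q)/Q,\ \theta_Q)\]
is a character triple with quotient group $\Out_\cF(Q)$. We put
\[w(Q)=|\dz(\N_G(Q,e_Q)/Q\mid\theta_Q)|.\]
By Clifford theory, the number of conjugacy classes of $B$-weights is
$\sum_Qw(Q)$, where $Q$ runs over representatives of the $\cF$-classes of centric
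subgroups, and $w(Q)$ counts the weights belonging to the class of $Q$; see
\cite[\S IV.5]{AKO11}. Moreover $w(D)=l(b)$, and $w(Q)\ne0$ only if $Q$ is radical
in $\cF$. If $B$ is the principal block, then $\theta_Q$ is trivial and
\begin{equation}\label{equ:principal}
w(Q)=|\dz(\Out_\cF(Q))|.
\end{equation}

\begin{thm}[{\cite[Thm.~1.1]{Op26}}]\label{thm:AWC}
For every block $B$ of a finite group, $l(B)$ is the number of conjugacy classes
of $B$-weights.
\end{thm}

\begin{defn}
We say that $B$ \emph{has only maximal weights} if $Q$ is a defect group of $B$
for every $B$-weight $(Q,\vhi)$.
\end{defn}

By Theorem~\ref{thm:AWC}, this holds if and only if $l(B)=l(b)$.

\subsection{Normal subgroups}

The first lemma is a blockwise form of the existence of covering weights; compare
\cite{BS22}. We include a proof.

\begin{lem}\label{lem:going-down}
Let $N\unlhd G$ and let $B$ cover the block $c$ of $N$. If $B$ has only maximal
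weights, then so does $c$.
\end{lem}

\begin{proof}
Let $(R,\vhi)$ be a $c$-weight. View $\vhi$ as a simple projective
$k[\N_N(R)/R]$-module, and let $Y$ be its Green correspondent. This is a trivial
source module in $c$ with vertex $R$. Every simple module in $c$ lies under a
simple module in $B$, so $\Ind_N^G(Y)$ has an indecomposable summand $\tY$ in $B$.
The restriction of $\tY$ to $N$ is a sum of conjugates of $Y$. Hence $\tY$ is a
trivial source module with vertex $R$.

Put $H=\N_G(R)$. The Green correspondent of $\tY$ is the Brauer quotient $\tY(R)$,
an indecomposable projective $k[H/R]$-module. Its restriction to $\N_N(R)/R$ is a
sum of modules $Y^g(R)$ with $g\in G$, and each of these is zero or simple
projective. So the block $\beta$ of $H/R$ containing $\tY(R)$ covers a block of
defect zero of $\N_N(R)/R$. If $Q/R$ is a defect group of $\beta$, then
$Q\cap N=R$, and therefore $\N_G(Q)\le H$.

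Choose a $\beta$-weight $(Q/R,\psi)$. Then $(Q,\psi)$ is a weight of $G$. The Green
correspondent of $\psi$ for $H$ is inflated from a module in $\beta$, so it lies
in the same block of $H$ as $\tY(R)$. That block induces to $B$. Thus $(Q,\psi)$ is
a $B$-weight, and by hypothesis $Q$ is a defect group of $B$. It follows that
$R=Q\cap N$ is a defect group of a conjugate of $c$. So $R$ has the order of a
defect group of $c$, as required.
\end{proof}

\begin{lem}\label{lem:going-up}
Let $N\unlhd G$ and let $B$ cover a $G$-stable block $c$ of $N$. Then $c$ has a
fusion system $\cE$ on its defect group $D\cap N$ such that
$\mrO_p(\cE)\unlhd\cF$.
\end{lem}

\begin{proof}
By a theorem of Kessar and Stancu \cite[Thm.~3.5]{KS08}, $\cF$ is a subsystem of a
saturated fusion system $\cG$ which contains, as a weakly normal subsystem, a
fusion system $\cE$ of $c$ on $D\cap N$. Let $U$ be a term of the upper central
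series of $\mrO_p(\cE)$. Then $U\unlhd\cE$, so $U$ is strongly closed in $\cE$, and
$U$ is invariant under $\Aut_\cG(D\cap N)$. The subgroup $D\cap N$ is strongly
closed in $\cG$, and each $\cG$-morphism between subgroups of $D\cap N$ is the
composite of an element of $\Aut_\cG(D\cap N)$ and an $\cE$-morphism. Hence $U$ is
strongly closed in $\cG$, and so in $\cF$. Now apply Lemma~\ref{lem:normal}.
\end{proof}

\section{Strongly $p$-embedded subgroups}\label{sec:embedded}

In this section $X$ is a group with a strongly $p$-embedded subgroup $M$, and
$P\le M$ is a Sylow $p$-subgroup of $X$. By the Frattini argument,
\begin{equation}\label{equ:frattini}
\text{no normal subgroup of $X$ of order divisible by $p$ is contained in $M$.}
\end{equation}

\subsection{Characters of defect zero}

The next proposition follows quickly from known results. Its special case for
trivial intersection Sylow subgroups is well known.

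\begin{prop}\label{prop:defect-zero}
The group $X$ has an irreducible character of defect zero.
\end{prop}

\begin{proof}
Put $R=\mrO_{p'}(X)$ and $\overline X=X/R$. If $P$ has rank at least two, then $R$ is
generated by the subgroups $\C_R(x)$ with $1\ne x\in P$, so $R\le M$.

First assume that $\mrO_p(\overline X)\ne1$. Then $R\not\le M$ by
(\ref{equ:frattini}). So $P$ has a unique subgroup $\langle z\rangle$ of order $p$,
and $R\langle z\rangle$ is normal in $X$ and contains every element of order $p$.
Since $\C_X(z)\le M$, the element $z$ acts non-trivially on $R$. As the action is
coprime, $z$ moves some conjugacy class of $R$, and hence some $\theta\in\Irr(R)$.
If the stabiliser $X_\theta$ contained an element of order $p$, it would contain
$R\langle z\rangle$. Thus $X_\theta$ is a $p'$-group, and every irreducible character
of $X$ over $\theta$ has defect zero.

Now assume that $\mrO_p(\overline X)=1$. It suffices to find a character of defect
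zero of $S=\mrO^{p'}(\overline X)$. We use \cite[Cor.~2]{GO96}: a non-abelian simple
group has such a character if it is of Lie type or if $p\ge5$, and for $p=3$ the
only exceptions are $Suz$, $Co_3$ and some $\fA_n$ with $n\ge7$.

Suppose that $P$ has rank one. By the theorems of Burnside and Brauer--Suzuki, $p$
is odd, so $P$ is cyclic. The socle of $\overline X$ is then non-abelian simple. Its
index is prime to $p$, because a group with cyclic Sylow $p$-subgroups and a
normal subgroup of index $p$ is $p$-nilpotent. So $S$ is simple. The exceptions
above have non-cyclic Sylow $3$-subgroups, and we are done.

Suppose that $P$ has rank at least two. Then $M/R$ is strongly $p$-embedded in
$\overline X$. By \cite[Thm.~7.6.1]{GLS98} (see also \cite[Thm.~6.4]{Sa14}), $S$ is
one of the following:
\begin{enumerate}[\rm(1)]
\item a group of Lie type of rank one in characteristic $p$, including
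${}^2G_2(3)$;
\item $\PSL_3(4)$ or $M_{11}$, with $p=3$;
\item one of the simple groups $\fA_{2p}$, ${}^2F_4(2)'$, $McL$, $Fi_{22}$, $J_4$,
with $p\ge5$;
\item $\Aut(\Sz(32))$, with $p=5$.
\end{enumerate}
In case (1) we take the Steinberg character. Cases (2) and (3) are covered by
\cite{GO96}. In case (4), the characters of $\Sz(32)$ of degree $1025$ have defect
zero. They are labelled by the pairs $\{\la,\la^{-1}\}$ of non-trivial characters
of a torus of order $31$. A field automorphism of order $5$ fixes no such pair, so
these characters induce to characters of defect zero of $S$.
\end{proof}

\subsection{Character triples and quadratic action}

Proposition~\ref{prop:defect-zero} fails for projective characters. For example,
$\SL_2(p)$ has no faithful character of defect zero when $p$ is odd. Quadratic
action excludes this behaviour.

We use the theorem of Thompson and Ho \cite{Th70,Ho76} in the following form. If
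$p\ge5$ and a non-trivial group acts faithfully and irreducibly on an
$\FF_p$-space and is generated by quadratic elements, then it is a central product
of quasi-simple groups of Lie type in characteristic $p$.

\begin{prop}\label{prop:quadratic}
Let $p\ge5$. Suppose that $V$ is a faithful $\FF_pX$-module on which some
$1\ne g\in X$ acts quadratically. Then $X$ has a normal subgroup $K$ of index prime
to $p$ that is isomorphic to $\SL_2(q)$ or $\SU_3(q)$, where $q$ is a power of $p$.
\end{prop}

\begin{proof}
The element $g$ has order $p$. Put $R=\mrO_{p'}(X)$. If $[R,g]\ne1$, then
$R\langle g\rangle$ is $p$-solvable with no non-trivial normal $p$-subgroup. By
\cite[Thm.~B]{HH56}, the minimal polynomial of $g$ on $V$ then has degree at least
$p-1>2$, which is false. So the normal closure $H$ of $g$ in $X$ centralises $R$.
As $\mrO_p(H)=1$, the Fitting subgroup of $H$ is a central $p'$-group. Hence $H$ has
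a component $K$. Its order is divisible by $p$, since $\mrO_{p'}(H)$ is abelian.

Suppose that $X$ has more than one component of order divisible by $p$. Then each
of them centralises a non-trivial element of $P$. Their product therefore lies in
$M$, contrary to (\ref{equ:frattini}). So $K\unlhd X$ and $K\not\le M$. For the same
reason $\C_X(K)$ is a $p'$-group.

Choose an $H$-composition factor $U$ of $V$ on which $K$ acts non-trivially. The
theorem of Thompson and Ho, applied to $H/\C_H(U)$, shows that $K/\Z(K)$ is of Lie
type in characteristic $p$. If its Lie rank were at least two, then $K$ would be
generated by normalisers of non-trivial subgroups of $P$, and so $K\le M$. Thus $K$
is a quotient of $\SL_2(q)$ or $\SU_3(q)$, and $M\cap K$ is the normaliser in $K$ of
$P\cap K$.

Suppose that $p$ divides $|X:K|$. Since $\C_X(K)$ is a $p'$-group, some element $y$
of order $p$ induces a field automorphism on $K/\Z(K)$. Then $\C_K(y)$ has no normal
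Sylow $p$-subgroup. But $\C_K(y)$ lies in a conjugate of $M\cap K$, a
contradiction. So $|X:K|$ is prime to $p$, and $g\in K$.

It remains to show that $K$ is simply connected. Let $U'$ be a non-trivial
$kK$-composition factor of $k\otimes V$. By Steinberg's theorem, $U'$ is the
restriction of a module for the algebraic group $\SL_2$ or $\SL_3$, which is a
tensor product of Frobenius twists of restricted simple modules. The elements
acting quadratically on $U'$ form a closed union of conjugacy classes. The closure
of the class of $g$ contains the root elements, so these act quadratically. A
unipotent element acting non-trivially on two tensor factors has a Jordan block of
size at least $3$ on their product. Hence $U'$ is a twist of a single restricted
module, of highest weight $\mu$ say. For a simple root $\al$, a root element has a
Jordan block of size at least $\langle\mu,\al^\vee\rangle+1$ on this module. So
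$\langle\mu,\al^\vee\rangle\le1$ for all simple $\al$. Root elements are not
quadratic on the adjoint module of $\SL_3$. Thus $U'$ is a twist of the natural
module or of its dual, and the centre of $\SL_2(q)$ or $\SU_3(q)$ acts faithfully on
it.
\end{proof}

\begin{thm}\label{thm:essential}
Let $B$ be a block with defect group $D$ and fusion system $\cF$, and let $Q$ be an
essential subgroup. Assume that one of the following holds.
\begin{enumerate}[\rm(a)]
\item $B$ is the principal block.
\item $p\ge5$, and some abelian normal subgroup of $D$ is not contained in $Q$.
\end{enumerate}
Then $w(Q)\ne0$.
\end{thm}

\begin{proof}
Put $X=\Out_\cF(Q)$. Case (a) follows from (\ref{equ:principal}) and
Proposition~\ref{prop:defect-zero}.

In case (b), let $A\unlhd D$ be abelian with $A\not\le Q$. Since $\N_{AQ}(Q)>Q$,
there is an element $a\in\N_A(Q)\setminus Q$. We have $[Q,a,a]\le[A,a]=1$. The image
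of $a$ in $X$ is non-trivial, as $Q$ is centric. The group $X$ acts faithfully on
$Q/\Phi(Q)$, as $\mrO_p(X)=1$. So Proposition~\ref{prop:quadratic} applies and gives
a normal subgroup $K$ of $X$.

Let $\widehat K$ be the preimage of $K$ in $\N_G(Q,e_Q)/Q$. The Schur multiplier of
$K$ is trivial, because $p\ge5$. So $\theta_Q$ extends to $\widehat K$, by
\cite[Thm.~11.7]{Is06}. The product of an extension with the Steinberg character of
$K$ is irreducible of defect zero. As $|X:K|$ is prime to $p$, we get $w(Q)\ne0$.
\end{proof}

\begin{cor}\label{cor:criteria}
Let $p\ge5$, and let $B$ have only maximal weights. Then $\cF$ is constrained in
each of the following cases.
\begin{enumerate}[\rm(a)]
\item $B$ is principal, or $D$ has class at most two.
\item $D$ has an abelian normal subgroup $A$ such that $[A,x,x]\ne1$ for all
$x\in D\setminus A$.
\item $D$ has an abelian subgroup of index at most $p$.
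\end{enumerate}
\end{cor}

\begin{proof}
By Theorem~\ref{thm:essential}, every abelian normal subgroup of $D$ lies in every
essential subgroup, and if $B$ is principal there is no essential subgroup. A group
of class at most two is the union of its abelian normal subgroups
$\langle x,\Z(D)\rangle$. So $B$ is controlled in case (a).

In case (b), let $Q$ be essential or $Q=D$, and let $\sigma\in\Aut_\cF(Q)$. Then
$A\le Q$, and $\sigma(A)$ is an abelian normal subgroup of $Q$. Every element of
$\sigma(A)$ therefore acts quadratically on $A$, whence $\sigma(A)=A$. By
Lemma~\ref{lem:normal} we have $A\unlhd\cF$, and clearly $\C_D(A)=A$.

In case (c) we may assume that $D$ is non-abelian. Let $A$ be abelian of index $p$.
If $[A,x,x]=1$ for some $x\in D\setminus A$, then $[D,D]=[A,x]$ is central and (a)
applies. Otherwise (b) applies.
\end{proof}

\section{Blocks of quasi-simple groups}\label{sec:quasi-simple}

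Corollary~\ref{cor:criteria} asks only for the shape of the defect group. This
allows us to treat the quasi-simple groups without determining their weights, apart
from two cases where a weight can be written down.

\begin{thm}\label{thm:quasi-simple}
Let $p\ge5$, let $L$ be a quasi-simple group, and let $B$ be a block of $L$ that has
only maximal weights. Then the fusion system of $B$ is constrained.
\end{thm}

\begin{proof}
Let $D$ be a defect group of $B$, which we may assume to be non-abelian. Put
$S=L/\Z(L)$. We use that $D$ is a Sylow $p$-subgroup of $\C_L(s)$ for some
$p$-regular element $s$; see \cite[Ch.~4]{Na98}. Recall also that $p$ divides
$|\Z(L)|$ only if $S=\PSL_n^\eps(q)$ and $p\mid\gcd(n,q-\eps)$.

\medskip
(1) \emph{$S$ is an alternating group, or a classical group in characteristic
$r\ne p$.} Let $\Gamma$ be $\fS_n$, $\GL_n^\eps(q)$, or the full symplectic or
orthogonal isometry group, as appropriate. A $p$-element that commutes with a
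$p$-regular element modulo a central subgroup commutes with it. So there are a
$p$-regular element $t\in\Gamma$ and a Sylow $p$-subgroup $\tD$ of $\C_\Gamma(t)$ such
that
\[D\cong\tD\quad\text{or}\quad D\cong(\tD\cap\SL_n^\eps(q))/Z_0.\]
The second form is used in the linear and unitary cases, and $Z_0$ is a $p$-group
of scalars.

If $\Gamma=\fS_n$, then $\C_\Gamma(t)$ is a direct product of groups $C_i\wr\fS_m$ with
$p\nmid i$. Otherwise $\C_\Gamma(t)$ has a normal series whose factors are an
$r$-group, a direct product of classical groups in characteristic $r$, and a
$2$-group; see \cite{LS12}. By \cite{We55}, in all cases $\tD$ is a direct product
of groups $C_{p^a}\wr P_m$, where $a\ge1$ and $P_m$ is a Sylow $p$-subgroup of $\fS_m$.
Let $\tA$ be the product of the base groups and put $\Omega=\Omega_1(\tA)$. Then
$\tD/\tA$ permutes a basis of $\Omega$ faithfully. Each $x\in\tD\setminus\tA$ has a
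cycle of length at least $p\ge5$ on this basis, so
\begin{equation}\label{equ:four}
[\Omega,x,x,x,x]\ne1.
\end{equation}
If $D\cong\tD$, then Corollary~\ref{cor:criteria}(b) applies with $A=\tA$.

In the linear and unitary cases put $A_1=\tA\cap\SL_n^\eps(q)$. Then $Z_0\le A_1$,
because $\tA$ is self-centralising in $\tD$, and $[\Omega,x]\le A_1$. If
$[A_1,x,x]\le Z_0$ for some $x\in\tD\setminus\tA$, then $[\Omega,x,x,x]\le Z_0$,
contrary to (\ref{equ:four}). So Corollary~\ref{cor:criteria}(b) applies with
$A=A_1/Z_0$.

\medskip
(2) \emph{$S$ is of exceptional Lie type in characteristic $r\ne p$}, including the
Tits group. A Sylow $p$-subgroup of a finite reductive group in characteristic $r$
has an abelian normal subgroup whose quotient embeds in the Weyl group; see
\cite[\S25]{MT11}. The order of the Weyl group of $S$ is not divisible by $p^2$,
unless $S=E_8(q)$ and $p=5$. Apart from this case,
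Corollary~\ref{cor:criteria}(c) applies.

Let $L=E_8(q)$ and $p=5$. Suppose first that $s\ne1$. If the semisimple part of $s$
is non-trivial, then its centraliser is a proper connected reductive subgroup of
maximal rank. This subgroup is not of type $\ty A_4\ty A_4$, since that subgroup has
a centre of order $5$. If $s$ is unipotent, then $\C_L(s)$ lies in a proper parabolic
subgroup, and $D$ lies in a Levi complement. Among the proper subsystems of
$\ty E_8$, only $\ty A_4\ty A_4$ has a Weyl group of order divisible by $25$. So
Corollary~\ref{cor:criteria}(c) applies again.

If $s=1$, then $D$ is a Sylow $5$-subgroup. For $q\equiv\pm2\pmod5$ it has an abelian
subgroup of index $5$, since the relative Weyl group of a Sylow $\Phi_4$-torus has
order $2^{10}\cdot3^2\cdot5$. For $q\equiv\pm1\pmod5$, the $5$-part $A$ of a torus of
order $(q\mp1)^8$ is normal in $D$. The quotient $D/A\cong C_5\ti C_5$ acts on
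$\Omega_1(A)\cong\Lambda/5\Lambda$ through the Weyl group, where $\Lambda$ is the root
lattice. A faithful $\ZZ_5C_5$-lattice has a summand $\ZZ_5[\zeta_5]$ or $\ZZ_5C_5$.
Hence each element of $D\setminus A$ has a Jordan block of size at least $4$ on
$\Omega_1(A)$, and Corollary~\ref{cor:criteria}(b) applies.

\medskip
(3) \emph{$S$ is sporadic.} A group of order at most $p^4$ has an abelian subgroup of
index at most $p$. So by Corollary~\ref{cor:criteria} we may assume that $|D|>p^4$
and that $B$ is not principal. Then $p\in\{5,7\}$, and $S$ is the Lyons group, the
Harada--Norton group, the Baby Monster or the Monster. The character tables
\cite{Atlas} leave one possibility: $p=5$, $L$ is the double cover of the Baby
Monster, and $B$ is its unique faithful block of maximal defect.

The Baby Monster has a maximal subgroup $5^3\cdot\PSL_3(5)$ whose normal subgroup
$5^3$ is self-centralising \cite{Atlas}. Let $Q\le L$ be the corresponding subgroup
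of order $5^3$. Since $\PSL_3(5)$ has trivial multiplier,
$\N_L(Q)/Q\cong\Z(L)\ti\PSL_3(5)$. The product of the faithful character of $\Z(L)$
with the Steinberg character gives a weight $(Q,\vhi)$. The block of $\N_L(Q)$
containing $\vhi$ has defect groups of order $5^6$, because $\C_L(Q)=Q\ti\Z(L)$. So
it induces to $B$. This contradicts the hypothesis on $B$.

\medskip
(4) \emph{$S$ is of Lie type in characteristic $p$.} We may assume that $L=\bG^F$,
where $\bG$ is simple and simply connected and $F$ is a Frobenius map. By
\cite{Hu71}, $D$ is a Sylow $p$-subgroup, and $B$ is the only block of positive
defect over some $\la\in\Irr(\Z(L))$. If $L$ has Lie rank one, then $D$ is a trivial
intersection subgroup and $B$ is controlled.

Assume that the Lie rank is at least two. We claim that there is a minimal parabolic
subgroup, properly containing a Borel subgroup, whose Levi complement $L_1$ satisfies
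$K\cap\Z(L)=1$, where $K=\mrO^{p'}(L_1)$. Unless $L=\SU_{2m+1}(q)$, there is an
$F$-stable long simple root $\al$, and we take the parabolic subgroup defined by
$\al$. Then $\Z(K)$ is generated by $\al^\vee(-1)$. This element is not central in
$L$, because $\langle\beta,\al^\vee\rangle=-1$ for a simple root $\beta$ adjacent to
$\al$. If $L=\SU_{2m+1}(q)$ with $m\ge2$, we take $K=\SU_3(q)$, which fixes non-zero
vectors and so contains no non-trivial scalar. This proves the claim.

Let $Q$ be the unipotent radical of this parabolic subgroup. Then $1<Q<D$ up to
conjugacy, and $\N_L(Q)/Q\cong L_1$. Let $\vhi\in\Irr(L_1)$ lie over the product of
the Steinberg character of $K$ with $\la$. Then $(Q,\vhi)$ is a weight. Its block has
positive defect and lies over $\la$, so it is $B$. This again contradicts the
hypothesis, and the proof is complete.
\end{proof}

\section{Alperin's bound and control of fusion}\label{sec:control}

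We now combine the preceding results with Theorem~\ref{thm:AWC}.

\subsection{Weakly closed subgroups}

For $W=P$, the next theorem is the statement conjectured in \cite{MNT23} and studied
in \cite{FMR25}.

\begin{thm}\label{thm:block-free}
Let $P$ be a Sylow $p$-subgroup of $G$, and let $W$ be weakly closed in $P$ with
respect to $G$. Then $l(G)\ge l(\N_G(W))$, with equality if and only if $W\unlhd G$.
\end{thm}

\begin{proof}
Each Sylow $p$-subgroup $T$ of $G$ contains exactly one conjugate $W(T)$ of $W$. So a
$p$-subgroup $Q\ge W$ satisfies $\N_G(Q)\le\N_G(W)$, and two such subgroups are
conjugate in $G$ only if they are conjugate in $\N_G(W)$. Every weight $(Q,\vhi)$ of
$\N_G(W)$ has $Q\ge W$. By Theorem~\ref{thm:AWC}, the difference $l(G)-l(\N_G(W))$ is
therefore the number of classes of weights $(Q,\vhi)$ of $G$ such that $Q$ contains
no conjugate of $W$.

Suppose that $W$ is not normal. Let $Q$ be maximal among the $p$-subgroups that lie
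in two Sylow subgroups $T_1,T_2$ with $W(T_1)\ne W(T_2)$. Then $Q$ contains no
conjugate of $W$, and $Q<T_i$ for $i=1,2$. For a $p$-subgroup $U>Q$, the group $W(T)$
is the same for all Sylow subgroups $T\ge U$, and we denote it by $W(U)$. Let $U_i$ be
a Sylow $p$-subgroup of $\N_G(Q)$ containing $\N_{T_i}(Q)$. Then $W(U_i)=W(T_i)$. The
groups $U_1$ and $U_2$ are conjugate in $\N_G(Q)$, so the stabiliser of $W(U_1)$ in
$X=\N_G(Q)/Q$ is a proper subgroup. It contains $\N_X(U/Q)$ whenever $Q<U\le U_1$, so
it is strongly $p$-embedded. By Proposition~\ref{prop:defect-zero}, there is a weight
$(Q,\vhi)$.
\end{proof}

We return to the notation of Section~\ref{sec:weights}. If $W\le D$ is weakly closed
in $\cF$, we write $b_W$ for the block of $\N_G(W)$ that covers $e_W$. Thus $b_D=b$.

\begin{thm}\label{thm:weakly-closed}
Let $W$ be weakly closed in $\cF$. Assume that $B$ is the principal block, or that
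$p\ge5$ and $W$ is generated by abelian normal subgroups of $D$. Let $n$ be the number
of $\cF$-classes of essential subgroups that do not contain $W$. Then
\[l(B)\ge l(b_W)+n,\]
and $l(B)=l(b_W)$ if and only if $W\unlhd\cF$.
\end{thm}

\begin{proof}
The block $b_W$ is Morita equivalent to $e_W$, regarded as a block of $\N_G(W,e_W)$.
The latter has fusion system $\N_\cF(W)$, and its weights belong to subgroups that
contain $W$. Let $W\le Q\le D$. As $W$ is weakly closed, we have
$\N_G(Q,e_Q)\le\N_G(W,e_W)$, and the classes of $Q$ in $\cF$ and in $\N_\cF(W)$
coincide. So $Q$ is centric in one system if and only if it is centric in the other,
and $w(Q)$ is the same for both blocks. Theorem~\ref{thm:AWC} now gives
\[l(B)-l(b_W)=\sum_{Q\not\ge W}w(Q),\]
where $Q$ runs over representatives of the $\cF$-classes of centric subgroups that do
not contain $W$.

By Theorem~\ref{thm:essential}, each class of essential subgroups contributes at
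least $1$ to this sum. This proves the inequality. If the sum is zero, then $n=0$,
and $W\unlhd\cF$ by Lemma~\ref{lem:normal}. Conversely, if $W\unlhd\cF$, then $W$ lies
in every centric radical subgroup, and the sum is zero.
\end{proof}

Taking $W=D$, we obtain the following.

\begin{cor}\label{cor:control}
Assume that $B$ is the principal block, or that $p\ge5$ and $D$ has class at most two.
Then $l(B)-l(b)$ is at least the number of $\cF$-classes of essential subgroups, and
$l(B)=l(b)$ if and only if $B$ is controlled.
\end{cor}

\subsection{Arbitrary blocks}

We use the standard reduction that combines the theorems of Fong and Reynolds with
that of K\"ulshammer and Puig \cite{KP90}; see \cite[\S2]{AE}. Every block is basic
Morita equivalent to a block $B$ of a group $G$ that is \emph{reduced} in the
following sense:
\begin{enumerate}[\rm(R1)]
\item every block of a normal subgroup of $G$ covered by $B$ is $G$-stable;
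\item if $N\unlhd G$ and $B$ covers a nilpotent block of $N$, then
$N\le\Z(G)\mrO_p(G)$.
\end{enumerate}
A basic Morita equivalence preserves the defect group and the fusion system, and it
induces a Morita equivalence between the Brauer correspondents \cite{PZ07}.

\begin{thm}\label{thm:main}
Let $p\ge5$, let $B$ be a $p$-block of a finite group, and let $b$ be its Brauer
correspondent. If $l(B)=l(b)$, then the fusion system $\cF$ of $B$ is constrained.
\end{thm}

\begin{proof}
We may assume that $B$ is a reduced block of $G$. By Theorem~\ref{thm:AWC}, it has only
maximal weights. Let $E=L_1\cdots L_t$ be the product of the components of $G$. By
(R2), the generalised Fitting subgroup is $\mrF^*(G)=\Z(G)\mrO_p(G)E$.

Let $c$ be the block of $E$ covered by $B$, and let $c_i$ be the block of $L_i$ covered
by $c$. Then $D_i=D\cap L_i$ is a defect group of $c_i$, and $D\cap E=D_1\cdots D_t$. The
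group $D_i$ is not central in $L_i$. Otherwise $B$ would cover a block with central
defect group of the normal closure of $L_i$. Such a block is nilpotent, contrary to
(R2).

Apply Lemma~\ref{lem:going-up} first to $E\unlhd G$ and then to $L_i\unlhd E$. We obtain
a fusion system $\cE$ of $c$ on $D\cap E$ and fusion systems $\cE_i$ of $c_i$ on $D_i$ such
that
\[A_i:=\mrO_p(\cE_i)\le\mrO_p(\cE)\unlhd\cF.\]
By two applications of Lemma~\ref{lem:going-down}, the block $c_i$ has only maximal
weights. So $\C_{D_i}(A_i)\le A_i$, by Theorem~\ref{thm:quasi-simple}. In particular
$A_i\not\le\Z(L_i)$. Since distinct components commute, we also get
\begin{equation}\label{equ:self-centralising}
\C_{D\cap E}(\mrO_p(\cE))\le A_1\cdots A_t\le\mrO_p(\cE).
\end{equation}

Put $A=\mrO_p(G)\mrO_p(\cE)$, so that $A\unlhd\cF$. Let $H=\C_G(A)$ and
$H_0=H\cap\mrF^*(G)$. The block $e_A$ of $H$ has defect group $\C_D(A)$. We claim that its
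fusion system is constrained.

We first show that $H/H_0$ is solvable. An element of $H$ fixes a non-central element of
each $L_i$, so it normalises each $L_i$. Suppose that $h\in H$ induces an inner
automorphism on every $L_i$, and write $h=xy$ with $x\in E$ and $y\in\C_G(E)$. Both $h$ and
$x$ centralise $\mrO_p(G)$. Hence $y\in\C_G(\mrF^*(G))\le\mrF^*(G)$, and $h\in H_0$. So
$H/H_0$ is a section of $\Out(L_1)\ti\cdots\ti\Out(L_t)$, which is solvable by the
Schreier conjecture.

Next, $D\cap\mrF^*(G)=\mrO_p(G)(D\cap E)$. Together with (\ref{equ:self-centralising}),
this gives $\C_D(A)\cap H_0\le\Z(A)$. So $e_A$ covers a block of $H_0$ whose defect group
is central, and this block is nilpotent. By the Fong--Reynolds theorem and \cite{KP90},
$e_A$ has the same fusion system as a block of a solvable group. By Fong's reductions, we
may assume that the largest normal $p'$-subgroup of this solvable group is central. Its
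largest normal $p$-subgroup is then self-centralising in the defect group, by the
Hall--Higman lemma. This proves the claim.

Finally, $\cF=\N_\cF(A)$ is the fusion system of $e_A$ regarded as a block of
$\N_G(A,e_A)$. By the claim and Lemma~\ref{lem:going-up}, applied to
$H\unlhd\N_G(A,e_A)$, there is a subgroup $A'\le\C_D(A)$ with $A'\unlhd\cF$ that contains
its centraliser in $\C_D(A)$. Then $AA'\unlhd\cF$ and $\C_D(AA')\le A'$. Hence $\cF$ is
constrained.
\end{proof}

Derived equivalences and perfect isometries preserve the number of irreducible Brauer
characters, so we obtain the following.

\begin{cor}
Let $p\ge5$. If the fusion system of a $p$-block $B$ is not constrained, then $l(B)>l(b)$.
In particular, $B$ is neither derived equivalent nor perfectly isometric to its Brauer
correspondent.
\end{cor}

\subsection{Examples}

We close by showing that the hypotheses of Corollary~\ref{cor:control} are needed.

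\begin{rmk}
Let $q$ be a power of a prime $p\ge5$. Let $V$ be the symmetric square of the natural
module of $\SL_2(q)$, and put $G=V\rtimes\SL_2(q)$ and $Z=\Z(\SL_2(q))$. Since
$\C_G(V)=V\ti Z$, there is a unique block $B$ over the non-trivial character of $Z$. Its
simple modules are the simple $\SL_2(q)$-modules of odd highest weight, so $l(B)=(q-1)/2$.
The simple modules of $b$ are the characters of a cyclic group of order $q-1$ that are
non-trivial on $Z$, so also $l(b)=(q-1)/2$. But $V$ is essential, with
$\Out_\cF(V)\cong\PSL_2(q)$. Here $D$ has class three. So ``class at most two'' cannot be
weakened in Corollary~\ref{cor:control}, and ``constrained'' cannot be replaced by
``controlled'' in Theorem~\ref{thm:main}.

The principal block of $G$ has the same constrained fusion system, but it has one more
simple module than its Brauer correspondent. So the converse of Theorem~\ref{thm:main} is
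false, and the equality $l(B)=l(b)$ is not determined by $\cF$.
\end{rmk}

\begin{rmk}
Let $p=2$. Let $R$ be extraspecial of order $27$ and exponent $3$, and let $t$ be an
automorphism of order $2$ that inverts $R/\Z(R)$ and centralises $\Z(R)$. The group
$R\langle t\rangle/\Z(R)$ embeds in $\SL_2(2)\ti\SL_2(2)$, so it acts faithfully on
$V=\FF_2^4$. Let $B$ be the block of $G=V\rtimes R\langle t\rangle$ over a faithful character
of $\Z(R)$. Only one irreducible character of $R$ lies over that character, so $l(B)=1$.
The defect group $D=V\langle t\rangle$ has class two, and $\N_G(D)=D\ti\Z(R)$, so $l(b)=1$.
But $V$ is essential. Thus Corollary~\ref{cor:control} fails for non-principal $2$-blocks
with defect groups of class two. The fusion system in this example is constrained, and we
do not know whether Theorem~\ref{thm:main} holds for $p=2$ and $p=3$.
\end{rmk}

\end{document}
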